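\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\Vtr}{V_{\mathrm{tr}}}

\begin{document}

\title{Proof of universal relations and bounds on the contact for trapped Fermi gases with arbitrary particle number and $s$-wave scattering length}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Equal-mass two-component Fermi gases with zero-range interactions are treated analytically for all particle numbers and all $s$-wave scattering lengths. We prove that the operator square root of the one-body density matrix of either component is an admissible two-body wave function with the same contact density as the many-body state. The many-body energy is at least the average of the two resulting two-body energies. Using this reduction, we prove that the adiabatic, virial, pair and momentum definitions of the contact agree for every energy level of the harmonically trapped gas, without regularity assumptions on the eigenstates. The momentum definition is obtained with an explicit error bound. Furthermore, we derive upper and lower bounds on the contact in terms of the energy alone and show that the Bertsch parameter is larger than $0.206$.
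\end{abstract}

\maketitle

\section{Introduction}
\label{sec_intro}

When the range of the interaction is negligible, a two-component Fermi gas with $N=N_\up+N_\dn$ atoms has a single interaction parameter, the $s$-wave scattering length $a_s$. Tan discovered that many of its properties are then controlled by one number, the integrated contact intensity $I$, or contact for short~\cite{tan}. The contact fixes the slope of the energy as a function of $1/a_s$, the correction to the virial theorem, the number of close pairs and the tail of the momentum distribution. These relations have been rederived by several methods~\cite{braaten,werner,wernercastin} and tested experimentally~\cite{stewart}. Blume and Daily~\cite{blume} examined them numerically for the lowest state of four trapped fermions. Their adiabatic and virial values of $I$ agree to better than 1\%. Their pair and momentum values show larger deviations, which depend on the fitting window.

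The derivations just cited presuppose that the zero-range Hamiltonian exists and that its eigenstates are sufficiently regular. Moser and Seiringer~\cite{ms1} proved both properties, and Tan's relations, for the case in which one component consists of a single atom. They noted that their treatment of the relations extends to other particle numbers if the amplitude of the $1/r$ singularity of the wave function has a square-integrable gradient. This hypothesis is expected to fail for $N_\up,N_\dn\ge2$, because the amplitude for one pair is itself singular where a second pair coalesces. Stability of the four-fermion system was proved in Ref.~\cite{ms2}. Very recently, Goto~\cite{goto} proved stability for all particle numbers, using Lieb's spin-reflection positivity~\cite{lieb}, and established the thermodynamic limit. In units with $\hbar=m=1$, Goto's bound is $E\ge-2N_\up N_\dn/(Na_s^2)$ for $1/a_s>0$ and $E\ge0$ otherwise. It does not address Tan's relations, and it does not exclude a vanishing energy per particle at unitarity.

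This paper proves the equivalence of the four definitions for all $N_\up$, $N_\dn$ and $a_s$, and for excited states as well as the ground state. The main tool is a comparison between the many-body state and the square root of its one-body density matrix. For eigenstates with energy $E$ and trap energy $\Vtr$, it yields the universal inequality
\begin{equation}
\frac12\sum_{\sigma=\up,\dn}\int\frac{d^3k}{(2\pi)^3}
\left(k\sqrt{n_\sigma(\vec k)}-\frac{\sqrt I}{k}\right)^2\le 3\Vtr-E ,
\label{eq_intro}
\end{equation}
where $n_\sigma$ is the momentum distribution of component $\sigma$. The comparison also supplies a fifth definition of the contact, contains the bound of Ref.~\cite{goto}, and gives a strictly positive lower bound on the Bertsch parameter. To our knowledge, the comparison, Eq.~(\ref{eq_intro}) and the positive lower bound are new.

Section~\ref{sec_def} introduces the model and the definitions of the contact. Section~\ref{sec_root} proves the comparison with the two-body problem. Section~\ref{sec_equiv} establishes the equivalence of the definitions, and Sec.~\ref{sec_bounds} derives bounds on the contact and the energy. Section~\ref{sec_conc} summarizes the results and their limitations.

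\section{Definition of the model and of the contact}
\label{sec_def}

This section specifies the zero-range Hamiltonian through its standard quadratic form~\cite{finco,ms1,goto}. We set $\hbar=m=\omega=1$, where $\omega$ is the trap frequency, and write $\int_k$ for $\int d^3k/(2\pi)^3$. The up and down atoms have positions $\vec x_i$ and $\vec y_j$, and $N_\up,N_\dn\ge1$. The Hilbert space $\mathcal H$ consists of square-integrable functions that are antisymmetric within each component. We denote the kinetic energy operator by $H_0$, the expectation value of $\frac12\sum_i x_i^2+\frac12\sum_j y_j^2$ by $\Vtr$, and the Sobolev spaces by $H^s$.

The singular part of a state is specified by a \emph{charge} $\xi$. This is a square-integrable function of the position $\vec R$ of a coalesced pair and of the remaining $N-2$ atoms, antisymmetric within each component. The charges form a Hilbert space $\mathcal X$. We set
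\begin{equation}
q(\vec R)=\|\xi(\vec R)\|,\qquad I=\|\xi\|^2=\int q^2\,d^3R ,
\end{equation}
where the first norm is taken over the remaining atoms. For $\mu>0$, define
\begin{equation}
g_{ij}\xi=(H_0+\mu)^{-1}\big[\delta(\vec x_i-\vec y_j)\,\xi\big],\qquad
G\xi=\frac1{\sqrt{N_\up N_\dn}}\sum_{i,j}(-1)^{i+j}g_{ij}\xi .
\end{equation}
In $g_{ij}\xi$, the charge is evaluated at $\vec R=\vec x_i$, with the other atoms in their natural order. Let $\vec r=\vec x_1-\vec y_1$ and $\vec R=(\vec x_1+\vec y_1)/2$, with conjugate momenta $\vec k$ and $\vec P$. Then $H_0+\mu=k^2+\Omega$, where $\Omega=P^2/4+H_0'+\mu$ and $H_0'$ is the kinetic energy of the other atoms. It follows that
\begin{equation}
g_{11}\xi=\frac{e^{-r\sqrt\Omega}}{4\pi r}\,\xi,\qquad
\|g_{11}\xi\|^2\le\frac{\|\xi\|^2}{8\pi\sqrt\mu},
\label{eq_g}
\end{equation}
so $G$ is a bounded operator.

Let $b$ denote restriction to $\vec x_1=\vec y_1$. By the Sobolev embedding in three dimensions, $b$ is bounded on functions that are $H^2$ in $\vec x_1$, and on functions that are $H^2$ in $\vec y_1$. For $(i,j)\ne(1,1)$, one of these two variables is a spectator in $g_{ij}$, and derivatives with respect to it commute with $g_{ij}$. Hence
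\begin{equation}
T\xi=\frac{\sqrt\Omega}{4\pi}\,\xi-\sum_{(i,j)\ne(1,1)}(-1)^{i+j}\,b\,g_{ij}\xi
\end{equation}
is well defined for $\xi\in H^2$. Let $\mathcal D_0$ be the set of states $\Psi=u+G\xi$ with $u\in\mathcal H\cap H^1$ and $\xi\in\mathcal X\cap H^2$. On this set, we define
\begin{align}
F[\Psi]&=\|(H_0+\mu)^{1/2}u\|^2+\langle\xi,T\xi\rangle-\mu\|\Psi\|^2,
\label{eq_F}\\
\mathcal E[\Psi]&=F[\Psi]-\frac{I}{4\pi a_s}+\Vtr .
\label{eq_E}
\end{align}
Thus $F$ is the internal energy at unitarity, and $\mathcal E$ is the total energy when $\Vtr$ is finite. The charge is uniquely determined by $\Psi$ [see Eq.~(\ref{eq_pair})]. By the resolvent identity, neither $\xi$ nor $F$ depends on $\mu$. Varying $\mathcal E$ with respect to $\xi$ gives the Bethe-Peierls condition $\Psi\propto1/r-1/a_s$.

The operator $T$ is symmetric and bounded below by a positive constant~\cite{goto}. Both facts are recovered in Sec.~\ref{sec_root} using only states in $\mathcal D_0$. The form $\langle\xi,T\xi\rangle$ therefore has a closure, with a domain $\mathcal Q\subset\mathcal X$. Since $G$ is bounded, Eq.~(\ref{eq_F}) defines a closed form on
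\begin{equation}
\mathcal D=\{u+G\xi:\ u\in\mathcal H\cap H^1,\ \xi\in\mathcal Q\}.
\end{equation}
This form is the closure of $F$ on $\mathcal D_0$. It is consequently independent of $\mu$ and covariant under dilations. Because the form of $T$ is continuous on $H^{1/2}$~\cite{finco}, $\mathcal D$ contains the domain used in Refs.~\cite{finco,goto}, where $\xi\in H^{1/2}$. Quantities for $N_\up=N_\dn=1$ carry a superscript $(2)$. In that case, $T=\sqrt\Omega/4\pi$ and $\mathcal Q=H^{1/2}$.

We denote the one-body density matrices by $\gamma_\sigma$ and their diagonals in momentum space by $n_\sigma(\vec k)$, so that $\mathrm{Tr}\,\gamma_\sigma=\int_kn_\sigma=N_\sigma\|\Psi\|^2$. For a normalized state, the definitions compared in Ref.~\cite{blume} are as follows.

(i) The \emph{adiabatic relation} reads $I_{\mathrm{adia}}=4\pi\,dE/d(-a_s^{-1})$.

(ii) The \emph{virial relation} reads $I_{\mathrm{virial}}=8\pi a_s(2\Vtr-E)$. At unitarity it is understood as a limit.

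(iii) The \emph{pair relation} reads $I_{\mathrm{pair}}=\lim_{s\to0}4\pi N_{\mathrm{pair}}^{r<s}/s$, where $N_{\mathrm{pair}}^{r<s}$ is the mean number of up-down pairs closer than $s$.

(iv) The \emph{momentum relation} reads $I_{k,\sigma}=\lim_{K\to\infty}2\pi^2KN_\sigma^{k>K}$, where $N_\sigma^{k>K}=\int_{k>K}n_\sigma$.

To these we add a fifth. Let $\alpha_\sigma(\vec x,\vec y)$ be the kernel of the operator $\alpha_\sigma=\gamma_\sigma^{1/2}$.

(v) The \emph{square-root relation} reads
\begin{equation}
I_{\gamma,\sigma}=\lim_{s\to0}\frac{4\pi}{s}\int_{|\vec x-\vec y|<s}|\alpha_\sigma(\vec x,\vec y)|^2\,d^3x\,d^3y .
\end{equation}

\section{Square root of the one-body density matrix}
\label{sec_root}

This section shows that $\alpha_\sigma(\vec x,\vec y)$ can be regarded as the wave function of a single pair.

\medskip\noindent
\emph{Theorem 1. Let $\Psi\in\mathcal D$ have charge $\xi$. Then $\alpha_\up$ and $\alpha_\dn$ belong to $\mathcal D^{(2)}$, both have the charge $q(\vec R)=\|\xi(\vec R)\|$, and}
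\begin{align}
F[\Psi]&\ge\frac12\sum_\sigma F^{(2)}[\alpha_\sigma],
\label{eq_mainA}\\
F[\Psi]&\ge\frac12\sum_\sigma\int_k\left(k\sqrt{n_\sigma}-\frac{\sqrt I}{k}\right)^2 .
\label{eq_mainB}
\end{align}

\medskip
The square root of $\gamma_\sigma$ also appears in M\"uller's approximate energy functional~\cite{muller}, which is known to bound the Coulomb energy of two electrons from below~\cite{flss}. An average over the two components similar to that in Eq.~(\ref{eq_mainA}) is used in Ref.~\cite{goto}, there with square roots of the $N_\sigma$-body density matrices. The proof of Theorem 1 has four steps.

\emph{Step 1: Pauli principle.} Let $c_\sigma(f)$ annihilate an atom in the orbital $f$. We claim that every $\Phi\in\mathcal H$ and every real $f$ satisfy
\begin{equation}
\|c_\dn(f)c_\up(f)\Phi\|^2\le\langle f,\alpha_\up f\rangle\langle f,\alpha_\dn f\rangle ,
\label{eq_pauli}
\end{equation}
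with $\alpha_\sigma$ computed from $\Phi$. The argument is that of the Heinz-Kato inequality~\cite{heinz}. Fix a unit vector $\Theta$ with one atom fewer in each component. Define a one-body operator $M$ by
\begin{equation}
\langle f,M\bar h\rangle=\langle\Theta,c_\dn(h)c_\up(f)\Phi\rangle
\end{equation}
for complex $f$ and $h$, where the bar denotes complex conjugation. For fermions, $\|c_\sigma(h)\|\le\|h\|$. Since $\|c_\sigma(f)\Phi\|^2=\langle f,\gamma_\sigma f\rangle$, the two orderings of the annihilation operators give
\begin{equation}
|\langle f,M\bar h\rangle|^2\le\|h\|^2\langle f,\gamma_\up f\rangle,\qquad
|\langle f,M\bar h\rangle|^2\le\|f\|^2\langle h,\gamma_\dn h\rangle .
\end{equation}
Thus $MM^\dagger\le\gamma_\up$ and $M^\dagger M\le\bar\gamma_\dn$. The square root is operator monotone, so $|M^\dagger|\le\alpha_\up$ and $|M|\le\bar\alpha_\dn$. The polar decomposition $M=U|M|$, for which $U|M|U^\dagger=|M^\dagger|$, and the Schwarz inequality give
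\begin{equation}
|\langle f,Mf\rangle|^2\le\langle f,|M^\dagger|f\rangle\langle f,|M|f\rangle .
\end{equation}
For real $f$, we have $\langle f,\bar\alpha_\dn f\rangle=\langle f,\alpha_\dn f\rangle$. Taking the supremum over $\Theta$ proves Eq.~(\ref{eq_pauli}).

\emph{Step 2: Regularization.} For $\tau>0$, let $S_{ij}=\exp[\tau(\nabla^2_{x_i}+\nabla^2_{y_j})/2]$ and $B_\tau=\sqrt{N_\up N_\dn}\,bS_{11}$. The operator $B_\tau$ is bounded from $\mathcal H$ to $\mathcal X$. Up to a sign,
\begin{equation}
(B_\tau\Phi)(\vec R)=c_\dn(\chi_R)c_\up(\chi_R)\Phi,\qquad
\chi_R(\vec x)=(2\pi\tau)^{-3/2}e^{-|\vec x-\vec R|^2/2\tau}.
\end{equation}
With $J_\tau=\int_ke^{-2\tau k^2}/k^2=(32\pi^3\tau)^{-1/2}$, we define
\begin{equation}
Q_\tau[\Phi,\xi]=\langle\Phi,H_0\Phi\rangle-2\,\mathrm{Re}\langle B_\tau\Phi,\xi\rangle+J_\tau\|\xi\|^2
\end{equation}
for $\Phi\in\mathcal H\cap H^1$ and $\xi\in\mathcal X$. Completing the square gives
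\begin{equation}
Q_\tau[\Phi,\xi]+\mu\|\Phi\|^2=\|(H_0+\mu)^{1/2}(\Phi-G_\tau\xi)\|^2+\langle\xi,T_\tau\xi\rangle ,
\label{eq_square}
\end{equation}
where
\begin{align}
G_\tau&=(H_0+\mu)^{-1}B_\tau^\dagger=\frac1{\sqrt{N_\up N_\dn}}\sum_{i,j}(-1)^{i+j}S_{ij}g_{ij},\\
T_\tau&=J_\tau-B_\tau G_\tau=t_\tau-\sum_{(i,j)\ne(1,1)}(-1)^{i+j}\,bS_{11}S_{ij}g_{ij},\\
t_\tau&=J_\tau\big(1-e^{-\tau P^2/2}\big)+e^{-\tau P^2/2}\int_k\frac{\Omega\,e^{-2\tau k^2}}{k^2(k^2+\Omega)} .
\end{align}
As $\tau\to0$, the multiplier $t_\tau$ tends pointwise to $\sqrt\Omega/4\pi$. It obeys $0\le t_\tau\le\mathrm{const}\times\sqrt\Omega$, because $1-e^{-y}\le\sqrt y$. The $S_{ij}$ tend strongly to $1$, both in $L^2$ and in the $H^2$ norm of a spectator variable. Therefore $G_\tau\xi\to G\xi$ for every $\xi\in\mathcal X$, and $T_\tau\xi\to T\xi$ for $\xi\in H^2$. In particular, $T$ is symmetric. For $\Psi=u+G\xi\in\mathcal D_0$, we set $\Psi_\tau=u+G_\tau\xi\in H^1$. Equation~(\ref{eq_square}) then shows that
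\begin{equation}
\Psi_\tau\to\Psi\ \text{ in }\mathcal H,\qquad Q_\tau[\Psi_\tau,\xi]\to F[\Psi].
\label{eq_limit}
\end{equation}

\emph{Step 3: Comparison at fixed $\tau$.} Let $\alpha_\sigma$ and $n_\sigma$ be computed from $\Phi\in H^1$. Since $\alpha_\sigma$ is Hermitian and $\alpha_\sigma^2=\gamma_\sigma$, its two-body Fourier transform obeys
\begin{equation}
\int_{p'}|\hat\alpha_\sigma(\vec p,\vec p\,')|^2=n_\sigma(\vec p),\qquad
\int_{p}|\hat\alpha_\sigma(\vec p,\vec p\,')|^2=n_\sigma(-\vec p\,').
\label{eq_marg}
\end{equation}
Hence $\langle\alpha_\sigma,H_0^{(2)}\alpha_\sigma\rangle=\int_kk^2n_\sigma$, and the average of this quantity over $\sigma$ is $\langle\Phi,H_0\Phi\rangle$. Next, let
\begin{equation}
A_\sigma(\vec R)=\langle\chi_R,\alpha_\sigma\chi_R\rangle=(B^{(2)}_\tau\alpha_\sigma)(\vec R)\ge0 .
\end{equation}
By Eq.~(\ref{eq_pauli}),
\begin{equation}
|\langle B_\tau\Phi,\xi\rangle|\le\int q\sqrt{A_\up A_\dn}\,d^3R\le\frac12\sum_\sigma\langle A_\sigma,q\rangle .
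\end{equation}
Together with $\|q\|=\|\xi\|$, this gives
\begin{equation}
Q_\tau[\Phi,\xi]\ge\frac12\sum_\sigma Q^{(2)}_\tau[\alpha_\sigma,q].
\label{eq_compA}
\end{equation}

The Fourier transform of $A_\sigma$ is $\int_pe^{-\tau(p^2+p'^2)/2}\,\hat\alpha_\sigma(\vec p,\vec p\,')$, with $\vec p\,'=\vec P-\vec p$. We bound the Gaussian by $(e^{-\tau p^2}+e^{-\tau p'^2})/2$ and use $\vec p\,'$ as the integration variable in the second term. Minkowski's inequality for the $L^2$ norm in $\vec P$, combined with Eq.~(\ref{eq_marg}), gives $\|A_\sigma\|\le\int_ke^{-\tau k^2}\sqrt{n_\sigma}$. Since $\langle A_\sigma,q\rangle\le\sqrt I\,\|A_\sigma\|$, the definition of $J_\tau$ leads to
\begin{equation}
Q^{(2)}_\tau[\alpha_\sigma,q]\ge\int_k\left(k\sqrt{n_\sigma}-e^{-\tau k^2}\frac{\sqrt I}{k}\right)^2 .
\label{eq_compB}
\end{equation}

\emph{Step 4: Limits.} Let $\Psi\in\mathcal D_0$, choose $\Phi=\Psi_\tau$, and mark the quantities computed from $\Psi_\tau$ with a superscript $\tau$. By Eq.~(\ref{eq_limit}), $\gamma^\tau_\sigma\to\gamma_\sigma$ in trace norm. The Powers-St{\o}rmer inequality $\|\alpha^\tau_\sigma-\alpha_\sigma\|^2_{L^2}\le\mathrm{Tr}|\gamma^\tau_\sigma-\gamma_\sigma|$~\cite{powers} gives $\alpha^\tau_\sigma\to\alpha_\sigma$ in $L^2$. By Eq.~(\ref{eq_marg}), $\sqrt{n^\tau_\sigma}\to\sqrt{n_\sigma}$ in $L^2$ as well. Fatou's lemma, applied along a subsequence to Eqs.~(\ref{eq_compA}) and (\ref{eq_compB}), proves Eq.~(\ref{eq_mainB}).

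For two atoms, Eq.~(\ref{eq_square}) reads
\begin{equation}
Q^{(2)}_\tau[\alpha^\tau_\sigma,q]+\mu\|\alpha^\tau_\sigma\|^2
=\|(H^{(2)}_0+\mu)^{1/2}(\alpha^\tau_\sigma-G^{(2)}_\tau q)\|^2+\langle q,t_\tau q\rangle .
\end{equation}
Both terms on the right are nonnegative. By Eqs.~(\ref{eq_limit}) and (\ref{eq_compA}), they remain bounded as $\tau\to0$. Moreover, $\alpha^\tau_\sigma-G^{(2)}_\tau q\to\alpha_\sigma-G^{(2)}q$ in $L^2$. Fatou's lemma in momentum space now shows that $\alpha_\sigma-G^{(2)}q\in H^1$, that $q\in H^{1/2}$, and that Eq.~(\ref{eq_mainA}) holds. This proves Theorem 1 on $\mathcal D_0$.

Before passing to $\mathcal D$, we record a consequence. Let $w(k)>0$ be such that $k^2-w$ is bounded and $w^{-1}-k^{-2}$ is integrable. Dropping the nonnegative term $w(\sqrt{n_\sigma}-\sqrt I/w)^2$ from the integrand gives
\begin{equation}
\int_k\left(k\sqrt{n_\sigma}-\frac{\sqrt I}{k}\right)^2\ge\int_k(k^2-w)\,n_\sigma-I\int_k\left(\frac1w-\frac1{k^2}\right).
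\label{eq_weight}
\end{equation}
For $w=k^2+\kappa^2$, the right side equals $\kappa I/4\pi-\kappa^2N_\sigma\|\Psi\|^2$. Optimizing $\kappa$ separately for each component, we obtain
\begin{equation}
I^2\le128\pi^2\,\frac{N_\up N_\dn}{N}\,F[\Psi]\,\|\Psi\|^2 .
\label{eq_goto}
\end{equation}
This particular consequence is equivalent to the stability bound of Ref.~\cite{goto}. Applied to $\Psi=G\xi$, it gives $\langle\xi,T\xi\rangle=F[\Psi]+\mu\|\Psi\|^2\ge\mathrm{const}\times\|\xi\|^2$ with a positive constant, as claimed in Sec.~\ref{sec_def}.

Finally, every $\Psi\in\mathcal D$ is the limit in the form norm of a sequence in $\mathcal D_0$. Along this sequence $F$ converges, the states converge in $\mathcal H$, and the charges converge in $\mathcal X$. Hence $q$, $\alpha_\sigma$ and $\sqrt{n_\sigma}$ converge in $L^2$. The same two applications of Fatou's lemma, with $G^{(2)}$ and $\sqrt\Omega/4\pi$ in place of $G^{(2)}_\tau$ and $t_\tau$, complete the proof of Theorem 1.

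Equation~(\ref{eq_mainB}) is sharp at both ends of the crossover. It is an equality for states with $I=0$. It also becomes an equality for a free dimer at rest, for which $n_\sigma=I/(k^2+a_s^{-2})^2$, $I=8\pi/a_s$, and both sides equal $a_s^{-2}$. Its right side is jointly convex in $n_\sigma$ and $I$, so it holds for statistical mixtures too.

\section{Contact of the trapped $N$-fermion system}
\label{sec_equiv}

This section proves the equivalence of definitions (i) through (v).

\medskip\noindent
\emph{Theorem 2. For all $N_\up,N_\dn\ge1$ and all real $1/a_s$, the form $\mathcal E$ on $\{\Psi\in\mathcal D:\Vtr<\infty\}$ defines a self-adjoint Hamiltonian that is bounded below and has purely discrete spectrum. Its eigenvalues and an orthonormal eigenbasis can be chosen analytic in $1/a_s$. On every such branch,}
\begin{equation}
I_{\mathrm{adia}}=I_{\mathrm{virial}}=I_{\mathrm{pair}}=I_{k,\up}=I_{k,\dn}=I_{\gamma,\up}=I_{\gamma,\dn}=I .
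\end{equation}
\emph{Relations (iii) through (v) hold for every normalized $\Psi\in\mathcal D$. For every $K>0$,}
\begin{equation}
\left|\sqrt{\pi^2K\big(N_\up^{k>K}+N_\dn^{k>K}\big)}-\sqrt I\,\right|\le\pi\sqrt{\frac{2F}{K}} ,
\label{eq_error}
\end{equation}
\emph{and $F=3\Vtr-E$ for eigenstates.}

\medskip
The constant in Eq.~(\ref{eq_error}) does not depend on $N$ or $a_s$. The bound therefore gives an error bar for the contact extracted at a finite momentum, without a fit.

We begin with the pair relation, which we prove in a local form. Let $\Psi=u+G\xi$ with $u\in H^1$ and with $\xi\in\mathcal X$ arbitrary. Then, for every bounded continuous function $f$,
\begin{equation}
\lim_{s\to0}\frac{4\pi}s\sum_{i,j}\int_{|\vec x_i-\vec y_j|<s}f(\vec x_i)\,|\Psi|^2=\int f\,q^2\,d^3R .
\label{eq_pair}
\end{equation}
By antisymmetry, the sum is $N_\up N_\dn$ times its first term. Let $\theta_s$ be the indicator function of $r<s$. Hardy's inequality gives
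\begin{equation}
\|\theta_sv\|\le2s\|\nabla_{x_1}v\|,\qquad\|\theta_sv\|\le2s\|\nabla_{y_1}v\| ,
\label{eq_hardy}
\end{equation}
so $\|\theta_su\|=O(s)$. Next, split $g_{ij}\xi=v_<+v_>$ according to whether $H_0\le s^{-2}$ or $H_0>s^{-2}$. In momentum space, $g_{ij}\xi$ equals $\hat\xi/(k^2+\Omega)$, where $\vec k$ and $\Omega$ refer to the pair $(i,j)$. Therefore
\begin{equation}
\langle v_<,H_0v_<\rangle\le\|\xi\|^2\int_{k\le1/s}\frac1{k^2}=\frac{\|\xi\|^2}{2\pi^2s},\qquad
\|v_>\|^2\le\int_k\frac{\|\xi\|^2}{\max(k^2,s^{-2})^2}=\frac{2s\|\xi\|^2}{3\pi^2}.
\end{equation}
Applying Eq.~(\ref{eq_hardy}) to $v_<$, we find
\begin{equation}
\|\theta_sg_{ij}\xi\|\le\mathrm{const}\times\sqrt s\,\|\xi\|
\label{eq_uniform}
\end{equation}
uniformly in $s$ and $\xi$. If $(i,j)\ne(1,1)$ and $\xi\in H^2$, then Eq.~(\ref{eq_hardy}) in the spectator variable gives the stronger bound $O(s)$. Such charges are dense in $\mathcal X$. Equation~(\ref{eq_uniform}) thus implies $\|\theta_sg_{ij}\xi\|=o(\sqrt s)$ for all $\xi\in\mathcal X$ and $(i,j)\ne(1,1)$. In the remaining term, given by Eq.~(\ref{eq_g}), $e^{-r\sqrt\Omega}$ tends strongly to $1$. Altogether,
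\begin{equation}
\left\|\theta_s\left(\sqrt{N_\up N_\dn}\,\Psi-\frac{\xi}{4\pi r}\right)\right\|=o(\sqrt s).
\end{equation}
Since $\int\theta_s(4\pi r)^{-2}d^3r=s/4\pi$, Eq.~(\ref{eq_pair}) follows by dominated convergence. Setting $f=1$ gives $I_{\mathrm{pair}}=I$.

By Theorem 1, Eq.~(\ref{eq_pair}) also applies to the two-body function $\alpha_\sigma$, with the same $q$. This proves $I_{\gamma,\sigma}=I$. It shows in addition that the pair correlations and the square roots of both density matrices define the same contact density $q^2$.

We turn to the momentum relation. Let $D_\sigma(K)=\int_{k>K}(k\sqrt{n_\sigma}-\sqrt I/k)^2$. By Eq.~(\ref{eq_mainB}), $D_\up(K)+D_\dn(K)\le2F$, and $D_\sigma(K)\to0$ as $K\to\infty$. Furthermore,
\begin{equation}
\int_{k>K}\left(\sqrt{n_\sigma}-\frac{\sqrt I}{k^2}\right)^2\le\frac{D_\sigma(K)}{K^2},\qquad
\int_{k>K}\frac I{k^4}=\frac I{2\pi^2K}.
\end{equation}
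The triangle inequality in $L^2(k>K)$ gives $I_{k,\sigma}=I$. Applied to the two-component function $(\sqrt{n_\up},\sqrt{n_\dn})$, it gives Eq.~(\ref{eq_error}).

Next, we construct the Hamiltonian. The form $F+\Vtr$ is closed, being a sum of closed nonnegative forms. By Eq.~(\ref{eq_goto}), $I$ is bounded relative to it with relative bound zero. Hence $\mathcal E$ is closed and bounded below, and its domain does not depend on $a_s$. On a set that is bounded in the form norm, the weight of configurations with some momentum larger than $K$ is uniformly $O(1/K)$ by Eq.~(\ref{eq_error}). The weight of configurations with some atom farther than $L$ from the origin is uniformly $O(1/L^2)$. By the Kolmogorov-Riesz criterion, such a set is precompact in $\mathcal H$, so the resolvent is compact. The Hamiltonians thus form a self-adjoint holomorphic family of type (B) in $\beta=1/a_s$ with compact resolvent. Such a family has eigenvalues and an orthonormal eigenbasis that are analytic on the real axis (Ref.~\cite{kato}, Chap.~VII, Secs.~3 and 4).

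To obtain the adiabatic relation, take two points $\beta$ and $\beta'$ on a branch and test each eigenvalue equation with the other eigenstate. This gives
\begin{equation}
(E_{\beta'}-E_\beta)\langle\Psi_\beta,\Psi_{\beta'}\rangle=-\frac{\beta'-\beta}{4\pi}\langle\xi_\beta,\xi_{\beta'}\rangle .
\end{equation}
As $\beta'\to\beta$, the difference $\Psi_{\beta'}-\Psi_\beta$ tends to zero in $\mathcal H$ and remains bounded in the form norm. By Eq.~(\ref{eq_goto}), $\xi_{\beta'}\to\xi_\beta$. Thus $dE/d\beta=-I/4\pi$, which is relation (i).

For the virial relation, we use Weidmann's finite-dilation argument~\cite{weidmann}. Let $U_\lambda$ be the unitary dilation that multiplies all momenta by $\lambda$. It preserves the form domain and multiplies $F$, $I$ and $\Vtr$ by $\lambda^2$, $\lambda$ and $\lambda^{-2}$, respectively. Let $\Psi$ be an eigenstate, and let $F_\lambda$, $I_\lambda$ and $V_\lambda$ be the matrix elements of the three forms between $\Psi$ and $U_\lambda\Psi$. Both $\mathcal E(\Psi,U_\lambda\Psi)$ and $\mathcal E(U_\lambda^{-1}\Psi,\Psi)$ equal $E\langle\Psi,U_\lambda\Psi\rangle$. Their difference is
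\begin{equation}
(1-\lambda^{-2})F_\lambda-(1-\lambda^{-1})\frac{I_\lambda}{4\pi a_s}+(1-\lambda^2)V_\lambda=0 .
\end{equation}
As $\lambda\to1$, $U_\lambda\Psi$ is bounded in the form norm and converges to $\Psi$ in $\mathcal H$. It therefore converges weakly in the form domain. Dividing by $\lambda-1$ and taking the limit gives $2F-I/(4\pi a_s)-2\Vtr=0$. Combined with Eq.~(\ref{eq_E}), this yields
\begin{equation}
2\Vtr-E=\frac I{8\pi a_s},\qquad F=3\Vtr-E .
\end{equation}
The first equation is relation (ii), including its limit at unitarity, because $I$ is continuous along a branch. The second turns Eq.~(\ref{eq_mainB}) into Eq.~(\ref{eq_intro}). This completes the proof of Theorem 2.

\section{Bounds on the contact and the energy}
\label{sec_bounds}

This section applies Theorem 1 first to the trapped gas and then to the homogeneous gas. All states are normalized.

The trap energy of $\Psi$ is the average of the two-body trap energies of $\alpha_\up$ and $\alpha_\dn$. Both functions have contact $I$, and $\|\alpha_\sigma\|^2=N_\sigma$. Let $E_2(\beta')$ be the ground-state energy of two trapped atoms with inverse scattering length $\beta'$, which is known exactly~\cite{busch}. For any state with mean energy $E$ at scattering length $a_s$, Eq.~(\ref{eq_mainA}) gives
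\begin{equation}
E+\left(\frac1{a_s}-\beta'\right)\frac I{4\pi}\ge\frac N2\,E_2(\beta')\qquad\text{for all real }\beta' .
\label{eq_tangent}
\end{equation}
The choice $\beta'=1/a_s$ shows that the energy per atom of the trapped gas is never lower than that of a single trapped pair.

In the two-body problem, the center of mass contributes at least $3/2$. For $\beta'\ge0$, the relative motion contributes at least $-\beta'^2$. Inserting $E_2(\beta')\ge3/2-\beta'^2$ into Eq.~(\ref{eq_tangent}) and choosing $\beta'=I/(4\pi N)$, we find
\begin{equation}
\left(\frac I{4\pi N}-\frac1{a_s}\right)^2\le\frac1{a_s^2}+\frac{2E}N-\frac32 .
\label{eq_window}
\end{equation}
Any upper bound on the energy at a single scattering length thus confines the contact to an interval.

As an example, Ref.~\cite{blume} reports $E=-46.93(3)$ for four fermions at $1/a_s=5$. Equation~(\ref{eq_tangent}) gives $E\ge-47$. If $E\le-46.90$, then Eq.~(\ref{eq_window}) gives $240<I<263$. The virial value obtained from the energies of Ref.~\cite{blume} is $I\approx252$. The interval is much less restrictive at unitarity, where the energy $E\approx5.01$ gives only $I<51$.

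So far we have not used the constraint $\gamma_\sigma\le1$. To exploit it, we choose in Eq.~(\ref{eq_weight})
\begin{equation}
w(k)=\max(k^2,K^2)-z^2K^2,\qquad K>0,\quad 0<z<1 .
\end{equation}
Then $k^2-w=z^2K^2-(K^2-k^2)_+$, where $y_+=\max(y,0)$. An elementary integration gives
\begin{equation}
\int_k\left(\frac1w-\frac1{k^2}\right)=\frac{K\varphi(z)}{2\pi^2},\qquad
\varphi(z)=\frac1{3(1-z^2)}+z\,\mathrm{artanh}\,z-1 .
\end{equation}
The function $\varphi$ increases from $-2/3$ to $\infty$, so it has a single zero $z_0$. Since $\varphi(0.623)=0.54478+0.45472-1<0$, we have $z_0>0.623$. For each component, Eq.~(\ref{eq_weight}) becomes
\begin{equation}
\int_k\left(k\sqrt{n_\sigma}-\frac{\sqrt I}{k}\right)^2\ge z^2K^2N_\sigma-\int_k(K^2-k^2)_+\,n_\sigma-\frac{K\varphi(z)}{2\pi^2}\,I .
\label{eq_z}
\end{equation}

Consider now $N_\up=N_\dn$ atoms without a trap, in a state that is supported in a cube of side $L$. Let $k_F=(3\pi^2N/L^3)^{1/3}$, and let $E_{\mathrm{FG}}=3Nk_F^2/10$ be the bulk energy of the ideal gas. A plane wave restricted to the cube has squared norm $L^3$, so $\gamma_\sigma\le1$ implies $n_\sigma\le L^3$. The integral on the right of Eq.~(\ref{eq_z}) is then at most $L^3K^5/(15\pi^2)$. With $K=\nu k_F$, Eq.~(\ref{eq_mainB}) gives
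\begin{equation}
\frac F{E_{\mathrm{FG}}}\ge\frac53z^2\nu^2-\frac23\nu^5-\frac{5\nu\varphi(z)}{3\pi^2}\,\frac I{Nk_F}.
\label{eq_box}
\end{equation}
For $1/a_s\le0$, we set $\nu=z^{2/3}$ and choose $z\in[z_0,1)$ so that the terms proportional to $I$ cancel in $E=F-I/(4\pi a_s)$. The result, valid for every even $N$, is
\begin{equation}
E\ge z^{10/3}E_{\mathrm{FG}},\qquad\text{where}\qquad z^{2/3}\varphi(z)=-\frac{\pi}{2k_Fa_s}.
\label{eq_eos}
\end{equation}

The Bertsch parameter $\xi_{\mathrm B}$ is the thermodynamic limit of $E/E_{\mathrm{FG}}$ for the ground state at unitarity. Theorem 1.4 of Ref.~\cite{goto} shows that this limit exists for states supported in a cube and that it lies in $[0,1]$. Equation~(\ref{eq_eos}) improves the lower bound to
\begin{equation}
\xi_{\mathrm B}\ge z_0^{10/3}>0.206 .
\label{eq_bertsch}
\end{equation}
The measured value is $0.376(4)$~\cite{ku}. For weak attraction, Eq.~(\ref{eq_eos}) gives $1-z^2\simeq2k_F|a_s|/(3\pi)$, and hence
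\begin{equation}
\frac E{E_{\mathrm{FG}}}\ge1+\frac{10}{9\pi}k_Fa_s-O\!\left((k_Fa_s)^2\,\big|\ln(k_F|a_s|)\big|\right).
\end{equation}
The bound thus reproduces the first-order coefficient of the known perturbation series~\cite{huang}.

Equation~(\ref{eq_box}) also bounds the contact from below. At unitarity, the choice $z=\nu=0.9$ and Eq.~(\ref{eq_goto}) give
\begin{equation}
\frac{0.699-E/E_{\mathrm{FG}}}{0.317}\le\frac I{Nk_F}\le\pi\sqrt{9.6\,E/E_{\mathrm{FG}}} .
\end{equation}
Every state with $E\le0.38\,E_{\mathrm{FG}}$ therefore has $1.0<I/(Nk_F)<6.1$.

The same weight gives a bound in the trap that grows faster than $N$. We use the Lieb-Thirring inequality with the constant of Ref.~\cite{fhjn}. It states that the absolute sum of the negative eigenvalues of $-\nabla^2-W$ is at most $C=1.456$ times its phase-space approximation. Applied in momentum space to the operator $x^2-(K^2-k^2)_+$, whose phase-space integral is $K^8/192$, it gives
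\begin{equation}
\mathrm{Tr}\big\{[x^2-(K^2-k^2)_+]\gamma_\sigma\big\}\ge-\frac{CK^8}{192}.
\end{equation}
For $1/a_s\le0$, we have $E\ge F+\Vtr$. We use Eq.~(\ref{eq_z}) with $z=z_0$ and with $K^6=48z_0^2N_\sigma/C$ for each component. This yields
\begin{equation}
E\ge\frac34\left(\frac6C\right)^{1/3}z_0^{8/3}\sum_\sigma N_\sigma^{4/3}>0.34\left(N_\up^{4/3}+N_\dn^{4/3}\right).
\end{equation}
The energy of the trapped unitary gas thus grows with the same power of $N$ as that of the ideal gas, which bounds it from above.

\section{Conclusions}
\label{sec_conc}

This paper treats the equal-mass two-component Fermi gas with zero-range interactions by comparing it with a two-body problem. We proved that the square root of the one-body density matrix has the same contact density as the many-body state and provides a lower bound on its energy. The four definitions of the contact, compared numerically for one four-fermion state in Ref.~\cite{blume}, were shown to coincide for all particle numbers, scattering lengths and energy levels. The comparison also gave a fifth definition, the inequality~(\ref{eq_intro}), an error bound for the momentum relation, two-sided bounds on the contact, and the bound $\xi_{\mathrm B}>0.206$.

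Our results refer to the standard zero-range model, defined by closing its quadratic form. We have not proved that finite-range potentials converge to this model, as the comparison with the data of Ref.~\cite{blume} presumes. The pair and momentum relations were established in the integrated forms (iii) and (iv), not pointwise in $r$ or $k$. Several further questions remain. Does the pair relation admit an error bound like Eq.~(\ref{eq_error})? Can the gap between Eq.~(\ref{eq_bertsch}) and the measured Bertsch parameter be narrowed by including three-body correlations? Finally, Step 3 weights the two components equally, and it is not clear how to adapt it to unequal masses.

\end{document}
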